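\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\initial}{\varnothing}
\newcommand{\res}{\sqsubseteq}
\newcommand{\cofib}{\hookrightarrow}
\newcommand{\fib}{\twoheadrightarrow}

\begin{document}

\title{Scissors Congruence as $K$-theory via Matrices of Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zakharevich attached to every polytope complex a Waldhausen category whose
$K_0$ is the scissors congruence group. We give a short proof of this theorem,
in which morphisms are matrices of disjoint embeddings and the main axioms
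follow from a criterion for factoring through a weak equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Two polytopes are scissors congruent if finitely many cuts turn the first into
pieces which can be reassembled into the second. Let $X$ be Euclidean, spherical
or hyperbolic $n$-space, and let $G$ be a group of isometries of $X$. The
corresponding scissors congruence group $\mathcal{P}(X,G)$ is the abelian group
with a generator for each polytope in $X$ and the relations $[gP]=[P]$ for
$g\in G$ and $[P\cup P']=[P]+[P']$ when $P\cap P'$ has measure zero. These groups
have long been studied by homological methods; see \cite{sah,dupont}. Zakharevich
showed that they also belong to algebraic $K$-theory.

\begin{theorem}[\cite{Z}]\label{thm:classical}
For every $X$ and $G$ as above there is a Waldhausen category whose $K_0$ is
isomorphic to $\mathcal{P}(X,G)$.
\end{theorem}

The full result, theorem \ref{thm:main} below, concerns a category $\SC(\C)$ of
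spans defined for any polytope complex $\C$. The work lies in checking
Waldhausen's axioms. In \cite{Z} this takes pushouts in categories of formal
sums, an adjoint pair of functors $\sigma^*\dashv\sigma_*$ on subdivisions, three
lemmas on their compatibility with squares, and then a separate computation with
spans for each axiom. The later theory of assemblers \cite{Zasm} obtains a
spectrum with the right $\pi_0$ from a $\Gamma$-space, without a Waldhausen
structure. When that structure is needed again in \cite[Section 1]{ZK1}, the
reader is referred to the original proof.

Our proof uses none of this apparatus. We write a morphism of $\SC(\C)$ as a
matrix of embeddings, so that composition is matrix multiplication. A weak
equivalence $w$ is then a dissection, and a morphism factors through $w$,
necessarily uniquely, exactly when each of its pieces lies inside a piece of $w$
(lemma \ref{lem:factor}). It follows that the pushout of $w$ along any morphism
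is a common refinement (lemma \ref{lem:pushout}). Pushouts along cofibrations,
the gluing axiom and half of the Saturation axiom are formal consequences, and
the rest is read off from rows and columns.

Several ingredients have appeared before. Our category of embeddings is
essentially the assembler associated to a polytope complex in \cite{Zasm}; for
ordered groupoids the same construction is studied in \cite{lawson}. The fact
that weak equivalences are epimorphisms is used in \cite{Zsimp} and proved in dual
form in \cite{Zasm}. Our common refinements are the intersections that occur in
the formula for $\sigma_*$ in \cite{Z}, and common refinements also underlie the
calculus of fractions in \cite{KLMMS}. The matrices resemble the rook matrices of
inverse semigroup theory (see \cite[Section 7]{wehrung}). Our contribution is the
reduction of the theorem to the factorization criterion.

One point in the statement needs care. The proof in \cite{Z} takes for granted,
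at the end of its section 6.1, that no polytope is covered by the empty family.
With that convention theorem \ref{thm:main} gives all of \cite[Theorem 4.2]{Z}.
The axioms as printed do not force the convention, and for Saturation it is
recorded as a hypothesis in \cite[Section 1, condition (G)]{ZK1}. We show that
without it both Saturation and Extension are false, while everything else remains
true.

Section 2 fixes categorical terminology, and section 3 introduces polytope
complexes and their embeddings. In section 4 we describe $\SC(\C)$ by matrices,
state the main theorem and compute $K_0$. Section 5 gives two examples, the first
of which yields theorem \ref{thm:classical}. The proof is completed in section 6.

\section{Categorical Preliminaries}

\subsection{Double Categories}

A \textsl{double category} $\C$ consists of a vertical category $\C_v$ and a
horizontal category $\C_h$ on the same set of objects, together with a collection
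of commutative squares which contains the identity squares and is closed under
pasting in both directions. A \textsl{double functor} preserves all of this
structure.

For us $\C_v$ is always a preorder. We write $x\le a$ for a vertical morphism,
$\C_{\le a}$ for the preorder of all $x\le a$, and $x\wedge y$ for the pullback
(that is, the greatest lower bound) of $x,y\le a$. Horizontal morphisms are
denoted by capital Greek letters. If the square
\[
\begin{tikzcd}
x' \ar[r,"\Sigma'"] \ar[d,dotted] & b' \ar[d,dotted]\\
x \ar[r,"\Sigma"] & b
\end{tikzcd}
\]
commutes, we write $\Sigma'\res\Sigma$ and call $\Sigma'$ a \textsl{restriction}
of $\Sigma$. The rules for squares say that $\res$ is a preorder, that
$1_x\res 1_a$ for $x\le a$, and that $\Sigma'\res\Sigma$ and $T'\res T$ imply
$T'\Sigma'\res T\Sigma$ when the composites exist. We write $\Sigma\sim\Sigma'$ if
the two have the same target and $\Sigma\res\Sigma'\res\Sigma$. This means that
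they differ by a vertical isomorphism of their sources.

\subsection{Waldhausen Categories}

A \textsl{Waldhausen category} \cite[Sections 1.1--1.2]{wald} is a category with a
zero object $0$ and subcategories of cofibrations and weak equivalences, each
containing the isomorphisms, such that:
\begin{itemize}
\item every morphism $0\to A$ is a cofibration;
\item the pushout of a cofibration along any morphism exists and is a
cofibration;
\item (gluing) an objectwise weak equivalence from $C\leftarrow A\cofib B$ to
$C'\leftarrow A'\cofib B'$ induces a weak equivalence
$C\cup_AB\to C'\cup_{A'}B'$.
\end{itemize}
A cofibration $A\cofib B$ determines a \textsl{cofibration sequence}
$A\cofib B\fib B/A$, where $B/A=0\cup_AB$. The \textsl{Saturation axiom} asks that
weak equivalences satisfy two-out-of-three. The \textsl{Extension axiom} asks that
a map of cofibration sequences be a weak equivalence in the middle if it is one at
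both ends. The morphisms of $\mathbf{WaldCat}$ are the \textsl{exact} functors,
which preserve $0$, cofibrations, weak equivalences and pushouts along
cofibrations. The group $K_0$ is the abelian group generated by the objects, with
$[A]=[B]$ for each weak equivalence $A\to B$ and $[B]=[A]+[B/A]$ for each
cofibration sequence.

\section{Polytope Complexes and Embeddings}

The following definitions are those of \cite[Section 3]{Z}.

\begin{definition}
A \textsl{polytope complex} is a double category $\C$ with these properties.
\begin{itemize}
\item[(V)] $\C_v$ is a preorder with pullbacks, a unique initial object
$\initial$, and a Grothendieck topology.
\item[(H)] $\C_h$ is a groupoid.
\item[(P)] For every horizontal $\Sigma\colon x\to b$ and every $y\le b$, there is
a restriction $\Sigma|_y\colon\Sigma^*y\to y$ of $\Sigma$ with target $y$, unique
up to $\sim$. The map $\Sigma^*\colon\C_{\le b}\to\C_{\le x}$ is an equivalence.
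\item[(C)] $\Sigma^*$ takes covering families of $b$ to covering families of $x$.
\item[(B)] A family $\{x_\alpha\le a\}$ covers $a$ if the $x_\alpha$ have covering
families which, taken together, cover $a$.
\end{itemize}
The objects other than $\initial$ are the \textsl{polytopes}. Objects $x,y\le a$
are \textsl{disjoint} if $x\wedge y=\initial$. A \textsl{dissection} of a polytope
is a finite covering family of pairwise disjoint polytopes. A polytope is
\textsl{null} if the empty family covers it.

The morphisms of $\mathbf{PolyCpx}$ are the \textsl{polytope functors}: double
functors which preserve $\initial$, vertical pullbacks, covering families and the
operations $\Sigma^*$.
\end{definition}

\begin{remark}
We follow \cite{Z} in two further conventions. First, the uniqueness in (P)
applies to the whole square, up to vertical isomorphism. This is how (P) is used
there, both to define composition and in section 6.1. Second, as stated after
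\cite[Definition 3.3]{Z}:
\begin{itemize}
\item[(E)] A covering family of a polytope still covers after $\initial$ is
deleted from it.
\end{itemize}
We need (E) only for pairwise disjoint families. If such a family contains both
$\initial$ and a polytope $x$, then $\{x,\initial\}$ covers $x$ by pullback, and
(E) follows from (B). So (E) only stipulates that a polytope covered by
$\{\initial\}$ counts as null.
\end{remark}

Of the topology we use only that isomorphisms cover and that covering families can
be pulled back and composed. The uniqueness in (P) gives the rules
\begin{equation}\label{eq:rules}
1_b|_y\sim 1_y,\qquad
(T\Sigma)|_z\sim T|_z\circ\Sigma|_{T^*z},\qquad
\Sigma'|_{y'}\res\Sigma|_y\quad\text{if }\Sigma'\res\Sigma\text{ and }y'\le y.
\end{equation}
(For the last, compare $\Sigma'|_{y'}$ with $(\Sigma|_y)|_{y'}$.) In particular
$(\Sigma^{-1})^*$ is inverse to $\Sigma^*$ up to isomorphism. An object $a$ is a
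polytope exactly when $\C_{\le a}$ is not equivalent to a point, so an object
horizontally isomorphic to a polytope is a polytope.

\begin{definition}
Let $a$ and $b$ be polytopes. An \textsl{embedding} $e\colon b\to a$ is a
$\sim$-class $[\Sigma]$ of horizontal morphisms $\Sigma\colon x\to b$ with
$x\le a$. Its \textsl{image} is $|e|=x$, and the \textsl{preimage} of $y\le a$ is
\[
e^{-1}y=(\Sigma^{-1})^*(x\wedge y)\le b.
\]
Both are defined up to vertical isomorphism. If $g\colon c\to b$ is represented by
$T\colon y\to c$, we set $eg=[T\circ\Sigma|_y]$.
\end{definition}

By \eqref{eq:rules} this composition is well defined, unital and associative, so
polytopes and embeddings form a category. We say that embeddings into $a$ are
disjoint, or cover $a$, or dissect $a$, when their images do.

\begin{lemma}\label{lem:emb}
Let $e\colon b\to a$ be an embedding.
\begin{enumerate}
\item $e$ is a monomorphism, and an embedding $h$ into $a$ factors through $e$ if
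and only if $|h|\le|e|$.
\item For $g\colon c\to b$ and $y\le a$, we have $|eg|\le y$ if and only if
$|g|\le e^{-1}y$.
\item Embeddings $g,g'$ into $b$ are disjoint if and only if $eg,eg'$ are. If a
family $\{g_\alpha\}$ covers $b$ then $\{eg_\alpha\}$ covers $|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma\colon x\to b$ represent $e$. Then $e$ is the isomorphism
$[\Sigma]\colon b\to x$, whose inverse is $[\Sigma^{-1}]$, followed by
$[1_x]\colon x\to a$. Composing with $[1_x]$ merely regards an embedding into $x$
as an embedding into $a$, which proves (1). For (2) and (3), note that
$|eg|=\Sigma^*|g|$. The equivalence $\Sigma^*$ preserves and reflects the order,
meets and $\initial$, and it preserves covering families by (C).
\end{proof}

\begin{lemma}\label{lem:refine}
Suppose that for each $t$ in a finite set we have an embedding $e_t\colon c\to a_t$
and a dissection $\{y_{t,j}\}_{j\in J_t}$ of $a_t$. Then the noninitial objects
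among
\[
\bigwedge_t e_t^{-1}y_{t,\lambda(t)},\qquad \lambda\in\prod_tJ_t,
\]
form a dissection of $c$. (The empty meet is $c$.)
\end{lemma}

\begin{proof}
For fixed $t$ the objects $e_t^{-1}y_{t,j}$ are pairwise disjoint, and they cover
$c$ by pullback and (C). Pulling back and composing these covers one at a time
shows that the displayed meets cover $c$. They are pairwise disjoint because
distinct $\lambda$ differ at some $t$. Now apply (E).
\end{proof}

\section{The Waldhausen Category}

We first recall the construction of \cite[Section 4]{Z}.

\begin{definition}
The objects of $\SC(\C)$ are finite families of polytopes, indexed by sets in a
fixed universe. A morphism from $A=\{a_i\}_{i\in I}$ to $B=\{b_j\}_{j\in J}$ is
represented by a span consisting of a finite family of polytopes
$\{x_m\}_{m\in M}$ and
\begin{itemize}
\item a \textsl{sub-map}: a function $p\colon M\to I$ with $x_m\le a_{p(m)}$, such
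that the $x_m$ in each fiber of $p$ are pairwise disjoint;
\item a \textsl{shuffle}: a function $\sigma\colon M\to J$ and horizontal
morphisms $\Sigma_m\colon x_m\to b_{\sigma(m)}$.
\end{itemize}
Spans are identified if they differ by a vertical isomorphism of their middle
families, that is, by reindexing $M$ and changing each $\Sigma_m$ within its
$\sim$-class. The composite with a second span $(N,\{y_n\},q,\tau,\{T_n\})$ out of
$B$ is indexed by $M\times_JN$, with horizontal morphisms
$T_n\circ\Sigma_m|_{y_n}$.

The sub-map is \textsl{covering} if its fiber over each $i$ covers $a_i$. A span
with covering sub-map is a \textsl{cofibration} if $\sigma$ is injective, and a
\textsl{weak equivalence} if $\sigma$ is bijective.
\end{definition}

Define a \textsl{piece} from $A$ to $B$ to be a triple $(i,e,j)$ in which
$e\colon b_j\to a_i$ is an embedding. We say that it is in \textsl{row} $i$ and
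\textsl{column} $j$, and we think of a set of pieces as a matrix whose entries are
sets of embeddings.

\begin{proposition}\label{prop:matrix}
$\SC(\C)$ is a category. Its morphisms $A\to B$ are the finite sets of pieces in
which any two pieces in the same row are disjoint, and
\[
gf=\{(i,ee',k)\mid (i,e,j)\in f,\ (j,e',k)\in g\},
\]
with distinct pairs contributing distinct pieces. A morphism is a cofibration
(resp.\ weak equivalence) if and only if each row $i$ dissects $a_i$ and each
column contains at most one (resp.\ exactly one) piece.
\end{proposition}

\begin{proof}
Send a span to its pieces $(p(m),[\Sigma_m],\sigma(m))$. These are distinct,
because a polytope is not disjoint from itself. So this set records exactly the
class of the span, and the remaining descriptions restate the definitions. Two
distinct pairs starting in row $i$ have disjoint composites: either their first
members differ and are already disjoint, or these agree and lemma
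\ref{lem:emb}(3) applies. Hence $gf$ is a morphism. Associativity is inherited
from embeddings, and $\{(i,1,i)\}_{i\in I}$ is the identity of $A$.
\end{proof}

The empty family $0$ is a zero object. The condition on a morphism involves one
row at a time, so the concatenation $A\amalg B$ is a coproduct.

\begin{theorem}\label{thm:main}
$\SC$ is a functor $\mathbf{PolyCpx}\to\mathbf{WaldCat}$. For every polytope
complex $\C$ the following hold.
\begin{enumerate}
\item Cofibration sequences $A\cofib B\fib B/A$ in $\SC(\C)$ split canonically.
The map $B\fib B/A$ has a unique section, this section is a cofibration, and the
resulting map $A\amalg B/A\to B$ is a weak equivalence.
\item If $\C$ has no null polytopes then $\SC(\C)$ satisfies the Saturation and
Extension axioms. Otherwise it satisfies neither.
\item $K_0\SC(\C)$ is the abelian group generated by the polytopes of $\C$, with
the relations $[a]=\sum_i[a_i]$ for each dissection $\{a_i\}$ of $a$, and
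$[a]=[b]$ for each horizontal morphism $a\to b$.
\end{enumerate}
\end{theorem}

We prove (3) now, granting the Waldhausen structure and (1), which are established
in section \ref{sec:proof}.

\begin{proof}[Proof of (3)]
Let $\mathcal{P}$ be the group presented in (3), and put
$\chi(A)=\sum_i[a_i]\in\mathcal{P}$. If a span represents a weak equivalence
$A\to B$, then $\chi(A)=\sum_m[x_m]=\chi(B)$. By (1), $\chi$ is therefore additive
on cofibration sequences, so it induces a homomorphism $K_0\SC(\C)\to\mathcal{P}$.

In the other direction, $A\cofib A\amalg B\fib B$ is a cofibration sequence, so
$[A]=\sum_i[\{a_i\}]$ in $K_0$. A dissection gives a weak equivalence
$\{a\}\to\{a_i\}_i$, and a horizontal morphism gives a weak equivalence
$\{a\}\to\{b\}$. Hence $[a]\mapsto[\{a\}]$ is well defined and inverse to $\chi$.
\end{proof}

\section{Examples}

\subsection{Classical Polytopes}

Let $X$ and $G$ be as in the introduction. The objects of $\C$ are the finite
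unions of nondegenerate $n$-simplices in $X$, including the empty union, ordered
by inclusion. (Degenerate simplices have class $0$ in $\mathcal{P}(X,G)$ and may
be ignored.) The meet $P\wedge Q$ is the closure of the interior of $P\cap Q$. It
is again an object, since the intersection of two simplices can be triangulated,
and it is empty exactly when $P\cap Q$ has measure zero. Each $g\in G$ gives a
horizontal morphism $P\to gP$, and a square commutes if its top and bottom are
given by the same $g$. A family covers $P$ if finitely many of its members have
union $P$. Such covers pull back, because boundaries of polytopes are nowhere
dense. The other axioms are immediate, and no polytope is null.

By induction on the number of pieces, the relations in theorem \ref{thm:main}(3)
are equivalent to those defining $\mathcal{P}(X,G)$. This proves theorem
\ref{thm:classical}.

\subsection{Null Polytopes}\label{sec:null}

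The axioms allow null polytopes: take two objects $\initial\le z$, only identity
horizontal morphisms, and all families covering.

Let $z$ be a null polytope in any complex, and put $Z=\{z\}$. Then $Z\to0$ is a
weak equivalence, and so is the composite $0\to Z\to0$. But $0\to Z$ is not, since
its column is empty. Thus Saturation fails. In the map of cofibration sequences
\[
\begin{tikzcd}
Z \ar[r,hook] \ar[d,equal] & Z\amalg Z \ar[r,two heads] \ar[d,"\mathrm{fold}"]
  & Z \ar[d]\\
Z \ar[r,equal] & Z \ar[r,two heads] & 0
\end{tikzcd}
\]
the outer maps are weak equivalences, while the middle one has two pieces in its
column. Thus Extension fails as well. This proves the second sentence of theorem
\ref{thm:main}(2).

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

\subsection{Factoring through a weak equivalence}

For a weak equivalence $w\colon A\to B$, let $(i(j),w_j,j)$ be its piece in column
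$j$. We say that a piece $(i,e,l)$ from $A$ to any object \textsl{lies in} $w$ if
$|e|\le|w_j|$ for some $j$ with $i(j)=i$.

\begin{lemma}\label{lem:factor}
A weak equivalence $w\colon A\to B$ is an epimorphism. A morphism $A\to Y$ factors
through $w$ if and only if all of its pieces lie in $w$.
\end{lemma}

\begin{proof}
Precomposition with $w$ acts on each piece from $B$ to $Y$ separately, by
\[
(j,g,l)\longmapsto(i(j),w_jg,l).
\]
The $w_j$ in a given row are disjoint. So by lemma \ref{lem:emb}(1) this map is
injective, and its image consists of the pieces lying in $w$. By disjointness and
lemma \ref{lem:emb}(3), it preserves and reflects the condition that two pieces
are either disjoint or in different rows. It therefore identifies the morphisms
$B\to Y$ with the morphisms $A\to Y$ whose pieces lie in $w$.
\end{proof}

\begin{lemma}\label{lem:pushout}
Given a weak equivalence $w\colon A\to B$ and any morphism $f\colon A\to C$, there
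is a pushout square
\[
\begin{tikzcd}
A \ar[r,"w"] \ar[d,"f"'] & B \ar[d,"f'"]\\
C \ar[r,"v"] & D
\end{tikzcd}
\]
in which $v$ is a weak equivalence.
\end{lemma}

\begin{proof}
Write $C=\{c_k\}_{k\in K}$. Let $f_k$ be column $k$ of $f$, and for
$t=(i_t,e_t,k)\in f_k$ put $J_t=\{j\mid i(j)=i_t\}$. Define
\begin{equation}\label{eq:meet}
d_{k,\lambda}=\bigwedge_{t\in f_k}e_t^{-1}|w_{\lambda(t)}|\ \le\ c_k,
\qquad\lambda\in\prod_{t\in f_k}J_t.
\end{equation}
Let $D$ be the family of noninitial $d_{k,\lambda}$. By lemma \ref{lem:refine}
their inclusions into the $c_k$ form a weak equivalence $v\colon C\to D$.

Let $h\colon C\to Y$ be a morphism. A piece $(k,g,l)$ of $h$ contributes to $hf$
the pieces $(i_t,e_tg,l)$ for $t\in f_k$. By lemma \ref{lem:emb}(2), these all lie
in $w$ exactly when $|g|\le d_{k,\lambda}$ for some $\lambda$, that is, when
$(k,g,l)$ lies in $v$. By lemma \ref{lem:factor},
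\[
hf\text{ factors through }w\iff h\text{ factors through }v.
\]
Taking $h=v$ gives $f'$ with $f'w=vf$. If $hf=h'w$, then $h=uv$ for a unique $u$.
Moreover $uf'w=hf=h'w$, so $uf'=h'$ because $w$ is an epimorphism. Thus the square
is a pushout.
\end{proof}

\subsection{Verifying the axioms}

\begin{lemma}
The cofibrations and the weak equivalences form subcategories containing the
isomorphisms, and every $0\to A$ is a cofibration.
\end{lemma}

\begin{proof}
The conditions on rows are preserved by composition, by lemma \ref{lem:emb}(3) and
composition of covers. The conditions on columns are preserved by the formula for
$gf$. A morphism $0\to A$ has no rows and no pieces, so it is a cofibration.

Let $f\colon A\to B$ have inverse $g$. For each $i$ there are $(i,e,j)\in f$ and
$(j,e',i)\in g$ with $ee'=1$. Then $|e|\cong a_i$, so $e$ dissects $a_i$ and is
alone in its row. Likewise each row of $g$ has exactly one piece. The resulting
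functions $I\to J$ and $J\to I$ are mutually inverse, so each column of $f$ has
exactly one piece.
\end{proof}

In particular, every pushout of a weak equivalence is a weak equivalence.
Separating the occupied columns from the empty ones shows that the cofibrations
are exactly the composites
\begin{equation}\label{eq:cofib}
A\xrightarrow{\ w\ }B_1\xrightarrow{\ \iota\ }B_1\amalg Q=B
\end{equation}
of a weak equivalence and the inclusion of a summand.

\begin{lemma}\label{lem:wald}
$\SC(\C)$ is a Waldhausen category, and it satisfies theorem \ref{thm:main}(1).
\end{lemma}

\begin{proof}
By lemma \ref{lem:pushout}, the pushout of \eqref{eq:cofib} along $A\to C$ is
$C\xrightarrow{v}D\to D\amalg Q$, which is a cofibration.

For gluing, consider an objectwise weak equivalence from $C\leftarrow A\cofib B$
to $C'\leftarrow A'\cofib B'$. The induced map on pushouts factors as
\[
C\cup_AB\longrightarrow C'\cup_AB\longrightarrow C'\cup_AB'
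\longrightarrow C'\cup_{A'}B'.
\]
The first two maps are pushouts of the weak equivalences $C\to C'$ and $B\to B'$.
The third is an isomorphism because $A\to A'$ is an epimorphism.

Taking $C=0$ in the first paragraph shows that the cofiber map of \eqref{eq:cofib}
is the projection $\pi\colon B_1\amalg Q\to Q$. Composing with $\pi$ deletes the
columns of $B_1$. So a section of $\pi$ has an identity piece in each row, and no
further piece can be disjoint from it. The only section is therefore the inclusion
of $Q$. It is a cofibration, and the resulting map $A\amalg Q\to B$ is the weak
equivalence $w\amalg1_Q$.
\end{proof}

\begin{lemma}\label{lem:sat}
Let $f\colon A\to B$ and $g\colon B\to C$ be morphisms with $gf$ a weak
equivalence. If $f$ is a weak equivalence, so is $g$. If $g$ is a weak equivalence
and $\C$ has no null polytopes, so is $f$.
\end{lemma}

\begin{proof}
If $f$ is a weak equivalence then it is an epimorphism. Hence $g$ is the pushout
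of $gf$ along $f$, and is a weak equivalence.

In the second case each row $j$ of $g$ is nonempty, so it contains the unique
piece of some column $k$. Composition with this piece is a bijection from column
$j$ of $f$ to column $k$ of $gf$, so column $j$ of $f$ has exactly one piece. By
lemma \ref{lem:emb}(3), row $i$ of $gf$ is obtained by replacing each piece in row
$i$ of $f$ with a cover of its image. Thus row $i$ of $f$ covers $a_i$ by (B).
\end{proof}

\begin{lemma}\label{lem:ext}
If $\C$ has no null polytopes then $\SC(\C)$ satisfies the Extension axiom.
\end{lemma}

\begin{proof}
By \eqref{eq:cofib} we must consider a diagram
\[
\begin{tikzcd}
A \ar[r,hook,"\iota w"] \ar[d,"\alpha"'] &
B_1\amalg Q \ar[r,two heads,"\pi"] \ar[d,"\beta"] & Q \ar[d,"\gamma"]\\
A' \ar[r,hook,"\iota'w'"] & B_1'\amalg Q' \ar[r,two heads,"\pi'"] & Q'
\end{tikzcd}
\]
with $\alpha$ and $\gamma$ weak equivalences. View $\beta$ as a $2\times2$ block
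matrix. The right square says that the block $B_1\to Q'$ is empty and that the
block $Q\to Q'$ is $\gamma$. The left square then says that the block
$\beta_1\colon B_1\to B_1'$ satisfies $\beta_1w=w'\alpha$, so $\beta_1$ is a weak
equivalence by lemma \ref{lem:sat}. A piece in the remaining block $Q\to B_1'$
would be disjoint from every member of the dissection given by the same row of
$\gamma$. The domain of its embedding would then be null, by lemma
\ref{lem:refine}. So this block is empty, and $\beta=\beta_1\amalg\gamma$ is a
weak equivalence.
\end{proof}

Together with section \ref{sec:null}, lemmas \ref{lem:sat} and \ref{lem:ext} prove
theorem \ref{thm:main}(2). Only functoriality remains.

\begin{proposition}
A polytope functor $F\colon\C\to\D$ induces an exact functor
$\SC(F)\colon\SC(\C)\to\SC(\D)$, compatibly with identities and composition.
\end{proposition}

\begin{proof}
Say that a polytope $b$ \textsl{survives} if $Fb\ne\initial$. If $b$ survives and
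embeds in $a$, then $a$ survives. Define $\SC(F)$ by deleting the rows and columns
whose polytopes do not survive, and applying $F$ to everything that is left. A
piece is kept exactly when its column is, so a composite of two pieces is kept
exactly when both factors are. Since $F$ preserves restrictions, meets and
$\initial$, it preserves composition, images, preimages and disjointness of
embeddings. Hence $\SC(F)$ is a functor, and the construction visibly respects
identities and composites of polytope functors.

The functor $\SC(F)$ preserves $0$ and coproducts. It preserves cofibrations and
weak equivalences because $F$ preserves covers, and (E) allows us to delete the
members sent to $\initial$. By \eqref{eq:cofib} it remains to show that it
preserves the pushouts of lemma \ref{lem:pushout}.

If $c_k$ does not survive, then no $d_{k,\lambda}$ does. If $c_k$ survives, then
the whole column $f_k$ is kept. In that case $Fd_{k,\lambda}=\initial$ if some
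$b_{\lambda(t)}$ does not survive, and otherwise $Fd_{k,\lambda}$ is the meet
\eqref{eq:meet} formed from $\SC(F)(w)$ and $\SC(F)(f)$. So $\SC(F)(v)$ is, up to
isomorphism, the map constructed from these two morphisms in lemma
\ref{lem:pushout}. The fourth side of the square is determined by the other three,
because $\SC(F)(w)$ is an epimorphism. The image square is therefore a pushout.
\end{proof}

\end{document}
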